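# Mass Renormalization of a Quantum Point Charge in Quasi-classical Electromagnetic Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full dynamics of the Pauli–Fierz model with spin ½ when the ultraviolet cut-off $\Lambda$ is removed together with the quasi-classical limit $\varepsilon\to0$. The relevant parameter is $\tau=\lim\varepsilon\log\Lambda$. For $\tau$ below a universal constant, we prove that the dressed electron evolves with the Pauli operator of a point charge in the classical field, and that its mass is multiplied by $e^{64\pi\tau/3}$. In terms of the fine structure constant, this is the power law $m_{\rm eff}/m=\Lambda^{16\alpha/3\pi}$. In particular, the unrenormalized effective dynamics is valid whenever $\log\Lambda=o(1/\varepsilon)$, and this rate is sharp.

## 1. Introduction

The Pauli–Fierz (PF) Hamiltonian is defined only with an ultraviolet cut-off $\Lambda$. What remains of it when the charge becomes point-like is an old question in non-relativistic quantum electrodynamics [Spo04, §19.3].

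Breteaux, Correggi, Falconi and Faupin [BCFF24] approached this question in the quasi-classical regime, where the field carries about $1/\varepsilon$ photons. They proved that the expectation of the normal ordered Hamiltonian on product states needs no cut-off and converges to a Pauli-type operator. They also suggested that renormalization is trivial if $\Lambda\lesssim\varepsilon^{-1/2}$. Product states, however, do not contain the photon cloud that follows the electron. This leaves two questions: how fast the cut-off can be removed in the true dynamics, and which model emerges once renormalization sets in.

We answer both for the spin-½ Hamiltonian of [BCFF24], with massless photons and a sharp cut-off. The mass is renormalized only at exponentially large cut-offs $\Lambda=e^{\tau/\varepsilon}$. For small $\tau$ the effective Hamiltonian is
$$e^{-64\pi\tau/3}\big(\sigma\cdot(p-A(x))\big)^2+U(x),$$
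and the dressed electron is bare with probability $e^{-8\pi\tau}$. Every order of perturbation theory contributes to these factors.

The quasi-classical PF dynamics was derived at fixed cut-off in [CFO23]. For the Nelson model, results without cut-off are in [GNV06, BM25]. The effective mass of the PF electron is under control at fixed cut-off and small coupling [BCFS07, FP10]. With spin, its first order correction grows like $\frac{16\alpha}{3\pi}\log\Lambda$ [HS02]. Hiroshima and Spohn [HSp05] asked whether such logarithms sum to a power of $\Lambda$, and found that without spin a term $\alpha^2\sqrt\Lambda$ spoils the expected exponent. For the spinless model at fixed coupling, Futakuchi [Fut26a, Fut26b] recently determined the self-energy asymptotics, completing [LL99, BH22], and proved that mass renormalization fails. We show that with spin the logarithms do sum to the power law, in a range of cut-offs where the mass changes by a factor of order one.

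The proof has four steps.

1. We write the Pauli equation as a first order system, following Lévy-Leblond [Lév67]. In this form a single constant removes all power divergences.
2. We bound the coefficient of $\varepsilon^r$ by $(C\log\Lambda)^r$, uniformly for $r\le\log\Lambda$.
3. We compute the leading logarithm at each order.
4. We truncate the expansion at order $\log\Lambda$ and control the remainder by unitarity.

The decomposition into scales and clusters is that of Gallavotti and Nicolò [GN85]. The counting is modelled on Polchinski's equation [Pol84] and on the large order bounds of de Calan and Rivasseau [dCR81]. The scaling $\varepsilon\log\Lambda\to\tau$ is familiar from marginal disorder [CSZ17]. All the estimates we need are proved below.

**Organisation of the paper.** The results are stated in §2, and §3 sets up the expansion. The uniform bounds are proved in §4 and the leading logarithms are computed in §5. The main theorem is proved in §6. Appendix A contains a counting lemma.

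## 2. Main Results

### 2.1. Quasi-classical limit

Let $\mathscr F$ be the symmetric Fock space over $L^2(\mathbb R^3;\mathbb C^2)$, with vacuum $\Omega$, energy $H_f=\mathrm d\Gamma(|k|)$ and momentum $P_f=\mathrm d\Gamma(k)$. On $L^2(\mathbb R^3;\mathbb C^2)\otimes\mathscr F$ we consider
$$\mathbb H_\varepsilon=\big(\sigma\cdot(p-\sqrt\varepsilon\,\mathbb A_\Lambda(x))\big)^2+U(x)+\kappa_\varepsilon H_f,$$
$$\mathbb A_\Lambda(x)=\sum_{j=1,2}\int_{|k|\le\Lambda}\frac{e_j(k)}{|k|^{1/2}}\big(e^{-ik\cdot x}a_j^*(k)+e^{ik\cdot x}a_j(k)\big)\,dk .$$
Here $p=-i\nabla_x$, and $e_1(k),e_2(k)$ are the polarization vectors. The choice $\kappa_\varepsilon=\varepsilon$ gives the Hamiltonian of [BCFF24], for which the classical field is frozen. The choice $\kappa_\varepsilon=1$ gives the usual PF Hamiltonian with bare mass ½ and $\alpha=4\pi^2\varepsilon$.

**Assumption $(\mathrm A_\Lambda)$.** As $\varepsilon\to0$, one has $\Lambda=\Lambda_\varepsilon\to\infty$, $\varepsilon\log\Lambda_\varepsilon\to\tau$ and $(0,1]\ni\kappa_\varepsilon\to\kappa_0$.

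**Assumption $(\mathrm A_U)$.** The potential $U\in L^2(\mathbb R^3)+L^\infty(\mathbb R^3)$ is real.

The Coulomb potential is allowed. The operator $\mathbb H_\varepsilon$ is self-adjoint on $\mathcal D(p^2+H_f)$ for all values of the parameters [Hir02, HH08].

**Assumption $(\mathrm A_z)$.** The classical amplitude $z\in L^2(\mathbb R^3;\mathbb C^2)$ is supported in $\{|k|\le R_0\}$ and satisfies $\|z\|\le R_0$, where $R_0$ is arbitrary.

Set $W_\varepsilon(z)=\exp\big((a^*(z)-a(z))/\sqrt\varepsilon\big)$, $z(t)=e^{-it|k|}z$, and
$$A_z(x)=2\,\mathrm{Re}\sum_j\int e_j(k)|k|^{-1/2}e^{ik\cdot x}z_j(k)\,dk .$$

### 2.2. Renormalized dynamics

Let $\mathcal U_\tau(t)$ be the propagator on $L^2(\mathbb R^3;\mathbb C^2)$ generated by
$$H_\tau(t)=e^{-64\pi\tau/3}\big(\sigma\cdot(p-A_{z(\kappa_0t)})\big)^2+U .$$
A dressed electron is described by an isometry $\Theta_\varepsilon:\mathbb C^2\to\mathbb C^2\otimes\mathscr F$, through
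$$(J_\varepsilon\psi)(x)=e^{-ix\cdot P_f}\,\Theta_\varepsilon\psi(x).$$
The map $J_\varepsilon$ is an isometry, and it preserves the position distribution of the electron.

**Theorem 2.1** (Convergence of the dynamics). *There is a universal $\tau_0>0$ with the following property. Suppose that $(\mathrm A_\Lambda)$, $(\mathrm A_U)$ and $(\mathrm A_z)$ hold with $0\le\tau\le\tau_0$. Then there are real numbers $E_\varepsilon=O(\varepsilon\Lambda_\varepsilon)$ and isometries $\Theta_\varepsilon$, depending only on $\varepsilon,\Lambda_\varepsilon,\kappa_\varepsilon,R_0$, such that:*

*(i) the vacuum component of $\Theta_\varepsilon$ converges to $e^{-4\pi\tau}\mathbb 1_{\mathbb C^2}$;*

*(ii) for every $\psi\in L^2(\mathbb R^3;\mathbb C^2)$, uniformly for bounded $t$,*
$$\big\|e^{-it(\mathbb H_\varepsilon-E_\varepsilon)}W_\varepsilon(z)J_\varepsilon\psi-W_\varepsilon(z(\kappa_\varepsilon t))J_\varepsilon\,\mathcal U_\tau(t)\psi\big\|\xrightarrow[\varepsilon\to0]{}0 .$$

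**Corollary 2.2** (Sharp rate). *If $\tau=0$, then (ii) holds with $J_\varepsilon\psi$ replaced by the product state $\psi\otimes\Omega$. If $0<\tau\le\tau_0$, this approximation by product states and by $\mathcal U_0$ fails for every choice of $E_\varepsilon$. It fails already for $z=0$ and $U=0$, for all $\psi\ne0$ and $t\neq0$.*

**Remark 2.3** (Mass renormalization). In terms of $\alpha$, the mass is multiplied by $\Lambda^{16\alpha/3\pi}$, and the wave function renormalization constant is $\Lambda^{-2\alpha/\pi}$. The charge and the gyromagnetic factor are not renormalized. The first order in $\tau$ agrees with [HS02].

A quadratic divergence of the second order coefficient of the mass is reported in [HI07]. The amplitudes used here are off the mass shell, and §4 shows that they contain no power of $\Lambda$ at any order. We do not use [HI07].

**Remark 2.4** (Energy renormalization). The normal ordering constant subtracted in [BCFF24] is $4\pi\varepsilon\Lambda^2$. In the true dynamics it is cancelled by the spin coupling, and the counterterm is only $O(\varepsilon\Lambda)$.

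**Remark 2.5** (Wigner measures). The expected number of photons in $\Theta_\varepsilon$ is bounded. Hence the initial states above have Wigner measure $\delta_z$. By dominated convergence, the theorem extends to their mixtures with respect to any probability measure on the amplitudes satisfying $(\mathrm A_z)$.

**Remark 2.6** (Scope). We do not remove the cut-off at fixed $\varepsilon$, and we make no claim for $\tau>\tau_0$. The mass is identified through the dynamics. We do not prove that $E_\varepsilon$ is close to the bottom of the spectrum.

## 3. Preliminaries

We write $L=\log\Lambda$, $N=\lceil L\rceil$ and $\kappa=\kappa_\varepsilon$. Constants $C$ do not depend on $\varepsilon$, $\Lambda$ or $\kappa$. Outside §5 they are also independent of the order of the expansion.

### 3.1. The first order system

Let $\mathfrak B$ be the ball of complex vector fields
$$A(x)=\int_{|q|\le1}e^{iq\cdot x}\hat A(q)\,dq,\qquad\|\hat A\|_{L^1}<\delta,$$
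where $\delta$ is a small universal constant. For $A\in\mathfrak B$ put $\mathcal A=A+\sqrt\varepsilon\,\mathbb A_\Lambda$ and
$$K_A=(\sigma\cdot(p-\mathcal A))^2+\kappa H_f .$$
For $\lambda\in\{1,2\}$, the operator $K_A-E+\lambda$ is the Schur complement of
$$M=\begin{pmatrix}\lambda-E+\kappa H_f&\sigma\cdot(p-\mathcal A)\\ \sigma\cdot(p-\mathcal A)&-1\end{pmatrix}=G(p,\lambda+\kappa H_f)^{-1}-\gamma\cdot\mathcal A-E\gamma_0 .$$
Here, with $\rho=(p^2+y)^{1/2}$,
$$G(p,y)=\frac1{\rho^2}\begin{pmatrix}1&\sigma\cdot p\\ \sigma\cdot p&-y\end{pmatrix},\qquad\gamma_i=\begin{pmatrix}0&\sigma_i\\ \sigma_i&0\end{pmatrix},\qquad\gamma_0=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
We call the upper block index $u$ and the lower one $w$.

Replace $\mathcal A$ by $\xi\mathcal A$ and $E$ by $\sum_{r\ge1}(\xi^2\varepsilon)^rE_r$, with the numbers $E_r$ fixed in (3.2). Let $\Phi_nf$ be the $u$ component of the coefficient of $\xi^n$ in the formal series $M^{-1}(f\otimes\Omega,0)$. We call $n$ the degree, and define
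$$\Phi_{A,\lambda}=\sum_{n\le N}\Phi_n,\qquad E_\varepsilon=\sum_{r\le N}\varepsilon^rE_r .$$
For $A=0$ and $\lambda=1$, translation invariance allows us to apply $\Phi_n$ to constant spinors. The result has the form $e^{-ix\cdot P_f}\Theta_n$ with $\Theta_n:\mathbb C^2\to\mathbb C^2\otimes\mathscr F$. We set $(J_n\psi)(x)=e^{-ix\cdot P_f}\Theta_n\psi(x)$.

### 3.2. Graphs

We shall need the operators $\Phi_m^*\Phi_n$, $J_m^*\Phi_n$, $J_m^*J_n$, and the vacuum component of $J_n$. Wick's theorem writes each of them as a sum of *complete graphs*. Such a graph is a row of vertices in which neighbours are joined by *electron lines*. There are three kinds of vertices.

- The two endpoints of a *hard photon*, with $1\le|k|\le\Lambda$, carry $\gamma_i$ and $\gamma_j$. The photon has weight $\varepsilon\,\Pi_{ij}(k)\,dk/|k|$, where $\Pi_{ij}=\delta_{ij}-\hat k_i\hat k_j$.
- A *counterterm* carries $\varepsilon^rE_r\gamma_0$.
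- All other vertices are *external*. They are the factors $\gamma\cdot\hat A(q)\,dq$, the endpoints of soft photons ($|k|<1$), at most one vertex $\gamma_0$ representing the scalar product, and the two ends of the row, which project onto $u$.

A photon *covers* the electron lines between its endpoints. An electron line carries $G(p,y)$, where
$$p=p^0-\sum k,\qquad y=y^0+\kappa\sum|k|,$$
and the sums run over the hard photons covering it. The *base momentum* $p^0$ and the *base frequency* $y^0\ge1$ change only at external vertices. In a complete graph each jump of $y^0$ is at most $1$. In $J_m^*\Phi_n$, the vertex $\gamma_0$ resets the total momentum to zero.

For fixed external data, a graph is a Fourier multiplier composed with a shift of momentum. Bounds that are uniform in the base momenta are therefore operator bounds.

A row without end vertices is *irreducible* if each of its electron lines is covered by one of its hard photons. It is *closed* if it has no external vertex. An *insertion* is an interval of vertices that forms a closed irreducible graph. A single counterterm is an insertion.

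### 3.3. Scales

Fix a smooth $\chi\ge0$, supported in $[0,1]$, with integral $1$. We give each electron line and each hard photon a *label* $s\ge0$ by inserting
$$1=\int\chi(s-\log\langle p\rangle)\,ds,\qquad1=\int\chi(s-\log|k|)\,ds,$$
where $\langle p\rangle=(1+p^2)^{1/2}$. The labels are distinct almost everywhere, and those of photons are at most $L+1$.

Let $\Sigma_s(p,y)$ be the sum of the closed irreducible graphs with all labels above $s$. For $i=0,\dots,3$, let $\Gamma^i_s$ be the same sum over the irreducible graphs whose only external vertex is $\gamma_i$, the bare vertex included. These are formal series in $\varepsilon$.

Put $\beta=\mathrm{diag}(1,-1)$. Then $G(-p,y)=\beta G(p,y)\beta$ and $\beta\gamma_i\beta=-\gamma_i$ for $i=1,2,3$. Hence, as functions of the base momenta,
$$\Sigma_s^{uu}\text{ is even},\qquad\Sigma_s^{uw},\ \Sigma_s^{wu}\text{ and }(\Gamma_s^i)^{uu},\ i=1,2,3,\text{ are odd}.\tag{3.1}$$
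By rotation invariance and reversal of the row, $\Sigma_s^{uu}(0,y)$ is a real scalar. We can thus define real numbers $E_r$ recursively by
$$\Sigma_0^{uu}(0,1)=\partial_y\Sigma_0^{uu}(0,1).\tag{3.2}$$

A *packet* is a string of $m+1\ge1$ electron lines, separated by $m$ insertions, whose lowest label lies on one of these $m+1$ lines. The sum of the packets with lowest label $s$ is
$$\mathcal G_s=\chi(s-\log\langle p\rangle)\sum_{m\ge0}(m+1)\vartheta^m(G\Sigma_s)^mG,\qquad\vartheta=\int_s^\infty\chi(s'-\log\langle p\rangle)\,ds'.\tag{3.3}$$
A labelled graph is *reduced* if it has no counterterms and each of its proper insertions contains a label lower than those of both adjacent electron lines.

**Lemma 3.1** (Reduction). *The sums of complete graphs, and of irreducible graphs other than a single counterterm, can be restricted to reduced graphs if an electron line with label $s$ is given the factor $\mathcal G_s$.*

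*Proof.* Suppose that two packets share a line and neither contains the other. Intersections and differences of closed intervals are closed, so their four end lines belong to one string. Their union is then a packet. Hence every electron line, and every counterterm, lies in exactly one maximal packet.

Replace each maximal packet by a line carrying its lowest label. A remaining insertion has a label below those of both neighbours, since otherwise it would form a larger packet with them. Conversely, arbitrary packets substituted into the lines of a reduced graph are maximal, because the lowest label of any longer string lies inside an insertion. Packets contain no external vertex, so the degree on each side of $\gamma_0$ is respected. ∎

A *cluster at level $\eta$* is a connected component of the graph obtained by keeping only the lines with label above $\eta$. A cluster $c$ consists of $n(c)$ *chains*, that is, maximal runs of vertices joined by its electron lines. It has $l(c)$ *legs*, that is, vertices which are not endpoints of its photons. We call $(n,l)$ its type. An isolated vertex has type $(1,1)$. In a reduced graph no proper cluster has type $(1,0)$, since its first insertion would violate the definition.

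## 4. Uniform Estimates

The entries of $G$ are bounded by
$$\mathsf m^{uu}=\rho^{-2},\qquad\mathsf m^{uw}=\mathsf m^{wu}=\rho^{-1},\qquad\mathsf m^{ww}=\rho^{-1}(1+y/\rho).$$
Only the factor $1+y/\rho$ is dangerous. We compensate it with the spare factor $\rho^{-1}$ of a $uu$ line.

A *matching* assigns to some electron lines $j$ a partner line $j'$, subject to two conditions:

- the stretches between $j$ and $j'$ have no vertices in common;
- of any two matched lines $j_1,j_2$, at least one has its partner between them.

Its weight is $\prod_j(1+y_j/\rho_j)\rho_{j'}^{-1}$. In an irreducible graph with lowest label $s$, the last matched line may have a *fictitious* partner beyond the right end. In that case $y_{j'}$ is the base frequency there, and $\rho_{j'}:=1+y_{j'}e^{-s}$.

The *majorant* of a labelled graph is the maximum, over all matchings, of
$$\int(\text{weight})\prod_{\text{electron lines}}\rho^{-1}\prod_{\text{hard photons}}\frac{dk}{|k|},$$
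where the integral runs over the momenta compatible with the labels.

**Lemma 4.1** (Power counting). *Consider reduced graphs with $v\le5N$ vertices, $r$ hard photons and $l=v-2r$ external vertices.*

*(a) The majorants of complete graphs, summed over graphs and integrated over labels, are at most $C^vN^r$.*

*(b) For irreducible graphs with $r\ge1$, the same sum with the lowest label fixed at $s$ is at most $C^vN^{r-1}e^{(1-l)s}$. Here the base momenta and the jumps of the base frequency are assumed to be at most $Re^s$, and $C$ depends on $R$.*

*Proof.* Choose the spanning tree obtained by adding the lines in order of decreasing label. Use the momenta of the remaining lines as integration variables; the Jacobian is $1$. Each line then contributes $Ce^{-s}$, and each line outside the tree also contributes $Ce^{3s}$, where $s$ is its label.

A cluster with $v_c$ vertices and $r_c$ photons has $r_c+v_c-n(c)$ lines and $r_c-n(c)+1$ loops. Therefore, without the weight, the integral is at most
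$$C^v\exp\int_0^\infty\sum_{c\text{ at level }\eta}\big(3-2n(c)-l(c)\big)\,d\eta .\tag{4.1}$$

Let $v_j$ be the number of vertices between $j$ and $j'$. The difference $y_j-y_{j'}$ is at most the sum of the jumps of $y^0$ in this stretch and of the frequencies of the hard photons $i$ that cover $j$ but not $j'$. Moreover $\min(y_j,y_{j'})\le C\rho_j\rho_{j'}$. Thus
$$\frac{1+y_j/\rho_j}{\rho_{j'}}\le C(1+v_j)+\frac C{\rho_{j'}}\sum_ie^{s_i-s_j}.\tag{4.2}$$
Expanding the product gives at most $C^v$ terms. In each of them some lines $j$ are *marked* by a photon $i$.

Suppose $s_j<\eta<s_i$. The cluster $c$ containing $i$ at level $\eta$ has vertices on both sides of $j$, and does not contain $j$. Now suppose two such lines are marked by photons of the same cluster. By the second condition on matchings, one of these photons has an endpoint between them. Hence at most $n(c)-1$ lines are associated with $c$ in this way, and
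$$\sum_{j\text{ marked}}(s_i-s_j)_+\le\int_0^\infty\sum_c\big(n(c)-1\big)\,d\eta .$$
With $\nu(c)=n(c)+l(c)$, the majorant is therefore at most
$$C^v\exp\int_0^\infty\sum_c\big(2-\nu(c)\big)\,d\eta .\tag{4.3}$$

Finally, consider an *exchange cluster*, whose lowest line is a photon joining two clusters of type $(1,1)$. The momentum of this photon is the difference of the momenta entering and leaving one of the two. If the cluster exists at level $\eta$, these momenta are at most $Ce^\eta$. So it exists only in a range of levels of length $C$. Lemma A.1 now gives both claims. ∎

To apply the lemma we expand in block indices. Since $\gamma_1,\gamma_2,\gamma_3$ exchange $u$ and $w$, **the $uu$ lines and the $ww$ lines alternate along the row**, with off-diagonal lines in between. A vertex $\gamma_0$ takes the place of a $ww$ line in this sequence. The sequence has the following form.

| Graph | Sequence of diagonal lines |
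|---|---|
| complete graph, or $ww$ entry of an irreducible graph | $uu,\ ww,\dots,uu$ |
| $uw$ or $wu$ entry | equally many $uu$ and $ww$ |
| $uu$ entry | $ww,\ uu,\dots,ww$ |

Write $\rho_s=e^s+\sqrt y$. In the next statement a triple lists bounds for the $uu$ entry, the off-diagonal entries and the $ww$ entry.

**Proposition 4.2** (Estimates of $\Sigma_s$ and $\mathcal G_s$). *Let $r\le N$, $\langle p\rangle\le e^s$, $y\ge1$ and $0\le d\le2$. Up to the factor $C(CN)^r$, the coefficients of $\varepsilon^r$ satisfy*
$$|\partial_p^d\Sigma_s|\le e^{-ds}\,(e^s+y,\ e^s,\ 1),\qquad|\partial_y\Sigma_s|\le(1,\ \rho_s^{-1},\ \rho_s^{-2}),\tag{4.4}$$
$$|\partial_p^d\mathcal G_s|\le e^{-ds}\,(\mathsf m^{uu},\mathsf m^{uw},\mathsf m^{ww}),\qquad|\partial_y\mathcal G_s|\le(\rho^{-4},\ \rho^{-3},\ \rho^{-2}).\tag{4.5}$$
*The graphs of $\Sigma_s$ with lowest label $s'$ have a density in $s'$ that obeys (4.4) with $s'$ in place of $s$, up to the factor $(CN)^r/N$. Moreover $|E_r|\le(CN)^r\Lambda/N$.*

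*Proof.* Let $\mathsf s_r$ and $\mathsf g_r$ be the best constants in (4.4) and (4.5), with generating series $\mathsf s(x)$ and $\mathsf g(x)$. We write $\ll$ for coefficientwise inequality up to order $N$.

*From $\Sigma_s$ to $\mathcal G_s$.* On the support of $\mathcal G_s$, the quantities $\rho$ and $\rho_s$ are comparable. With $\Delta=\mathrm{diag}(\rho,1)$, the matrices $\Delta G\Delta$ and $\Delta^{-1}\Sigma_s\Delta^{-1}$ are bounded. Each $p$-derivative of a factor in (3.3) costs $Ce^{-s}$, and a $y$-derivative costs $C\rho^{-2}$.

This proves (4.5), except that it gives $1$ in place of $\mathsf m^{ww}$. But every term of the $ww$ entry of $(G\Sigma_s)^mG$ has a first diagonal factor, which is $G^{ww}$ or $\Sigma_s^{uu}$. After the rescaling, both are at most $C\mathsf m^{ww}$. Hence
$$\mathsf g\ll C/(1-C\mathsf s).$$

*From $\mathcal G_s$ to $\Sigma_s$.* Consider the reduced closed graphs with $r_0$ photons and lowest label $s'$. All their lines satisfy $\rho\ge\rho_{s'}/C$. Lemma 4.1(b) gives $C^{r_0}N^{r_0-1}e^{s'}$, times the factors not used in the matching.

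- In an off-diagonal entry, all diagonal lines can be matched.
- In the $ww$ entry, one $uu$ line is left over. It gives $\rho_{s'}^{-1}$.
- In the $uu$ entry, the last $ww$ line gets the fictitious partner. This costs $1+ye^{-s'}$.

Each $p$-derivative gives a further $e^{-s'}$.

Now let $\partial_y$ act on a line $j_0$. If $j_0$ is a $ww$ line, its factor $1+y/\rho$ becomes $\rho^{-1}$. Otherwise it gains $\rho^{-2}$. In the off-diagonal and $ww$ entries the total gain is $\rho_{s'}^{-2}$ in both cases, since in the first case the partner of $j_0$ is released.

In the $uu$ entry we match all undifferentiated $ww$ lines towards $j_0$. If $j_0$ is not a $ww$ line, one of its two extra factors $\rho^{-1}$ supplies the missing partner. In both cases no fictitious partner is needed, and a factor $\rho_{s'}^{-1}$ is left over.

This gives the asserted form of the densities. Integrating over $s<s'\le L+1$ costs a factor $CN$. It yields all of (4.4) except the $uu$ and off-diagonal bounds with $d=0$.

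The off-diagonal bound follows from the case $d=1$, since these entries vanish at $p=0$ by (3.1). By (3.2), $\Sigma_s^{uu}(0,1)$ equals $\partial_y\Sigma_0^{uu}(0,1)$ minus the graphs with lowest label $s'\le s$. It is therefore of order $e^s$. Moving first $p$ and then $y$ gives the bound $e^s+y$.

We have shown that
$$\mathsf s\ll\sum_{r_0\ge1}(CNx)^{r_0}\,\mathsf g^{2r_0-1}.$$
The two majorizations are recursive in the order. By the implicit function theorem, the corresponding equations have a solution that is analytic in $Nx$ near $0$. This proves (4.4), (4.5) and the density bounds. The bound on $E_r$ follows from (3.2) by integrating the density of $\Sigma_0^{uu}(0,1)$. ∎

**Proposition 4.3** (Estimate of $\Phi_{A,\lambda}$). *If $\delta$ and $\tau_0$ are small enough and $\varepsilon N\le2\tau_0$, then*
$$\|\Phi_n\|+\|J_n\|\le Ce^{-3n}\quad(n\le N),\qquad|E_\varepsilon|\le C\varepsilon\Lambda .$$
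*If $\hat f$ is supported in $\{|p|\le\Lambda\}$, then*
$$\|(K_A-E_\varepsilon+\lambda)\Phi_{A,\lambda}f-f\otimes\Omega\|\le CN^2\Lambda^{-1}\|f\| .\tag{4.6}$$

*Proof.* In a complete graph every $ww$ line can be matched with the next $uu$ line. Lemma 4.1(a) and (4.5) then bound the part of order $\varepsilon^r$ in the hard photons and counterterms, with $l$ external vertices, by $C^{l+1}(C\varepsilon N)^r$.

Each vertex $\hat A$ contributes $\delta$. If there are $l'$ endpoints of soft photons, their pairings and integrals contribute at most $(C\varepsilon l')^{l'/2}$, and $l'\le2N$. Hence
$$\|\Phi_n^*\Phi_n\|+\|J_n^*J_n\|\le C\big(C\delta+C\sqrt{\varepsilon N}\big)^{2n}.$$
This gives the first bound. The bound on $E_\varepsilon$ follows from Proposition 4.2, which also gives $|\varepsilon^rE_r|\le\Lambda e^{-6r}$.

On the left of (4.6), all terms of degree at most $N$ cancel. The vector $\Phi_nf$ has at most $N$ photons and electron momentum at most $(N+1)\Lambda$. On such vectors $\mathcal A$ is bounded by $C\Lambda$. The remaining terms are therefore at most $CN^2\Lambda^2e^{-3N}\|f\|$, and $e^{-3N}\le\Lambda^{-3}$. ∎

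## 5. The Leading Logarithms

In this section we put $\varepsilon=\tau/L$ and regard $\tau$ as a formal variable. The symbols $O$ and $o$ refer to each fixed coefficient of $\tau$ as $L\to\infty$. They are uniform in $s\ge0$, in $\kappa$, and in base momenta and frequencies bounded by $Re^s$, for any fixed $R$. Set
$$\mathsf a(\tau)=e^{8\pi\tau},\qquad\mathsf b(\tau)=e^{-8\pi\tau/3},\qquad\tau_s=\tau(1-s/L)_+ .$$

Apply Lemma 4.1(b) with $l=1$ and the matchings used above. The density of $\Gamma^i_s$ in the lowest label $s'$ is $O(1/L)$. A momentum derivative $\partial$, or a $uu$ line left over, gives a further $e^{-s'}$. Together with (3.1), this shows that for $i=1,2,3$
$$\Gamma_s^i=O(1),\qquad\partial\Gamma_s^i=O(e^{-s}/L),\qquad(\Gamma_s^i)^{ww}=O(e^{-s}/L),\qquad(\Gamma_s^i)^{uu}=O(1/L).\tag{5.1}$$
Likewise $(\Gamma_s^0)^{uu}=O(1)$, and the other entries of $\Gamma_s^0$ are $O(e^{-s}/L)$.

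**Proposition 5.1** (Running constants). *For $i=1,2,3$,*
$$1+\Sigma_s^{ww}=\mathsf a(\tau_s)+o(1),\qquad(\Gamma_s^0)^{uu}=\mathsf a(\tau_s)+o(1),$$
$$\sigma_i-\partial_{p_i}\Sigma_s^{uw}=\mathsf b(\tau_s)\sigma_i+o(1),\qquad(\Gamma_s^i)^{uw}=\mathsf b(\tau_s)\sigma_i+o(1).$$
*The second line also holds with $wu$ in place of $uw$.*

*Proof.* We argue by induction on the order in $\tau$. Order zero is trivial. Let $K=\sqrt L$.

*Step 1: reduction to one loop.* In each of the four quantities, all $ww$ lines can be matched with genuine partners. For $(\Gamma^0_s)^{uu}$ we match them towards $\gamma_0$. The density in the lowest label is $O(1/L)$. Hence the graphs whose lowest label is below $s+K$ contribute $O(K/L)$.

In the other graphs, a term of (4.2) with a marked line carries the unused factor $\rho_{j'}^{-1}\le Ce^{-K}$, and is negligible. What remains is bounded by (4.1). There, every proper cluster has exponent at most $-1$, unless it has type $(1,1)$.

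Add the lines of a graph with $r_0$ photons in order of decreasing label. Each line creates a cluster, and we use the lifetimes of these clusters as integration variables (see Appendix A). Exactly $r_0$ lines close a loop, and the last line is one of them. Only a line closing a loop can create a cluster of type $(1,1)$.

The graph carries the factor $\varepsilon^{r_0}=O(L^{-r_0})$. Only the lowest label and the lifetimes of proper $(1,1)$ clusters can each produce a factor $L$. Up to an error $O(K/L)$, we may therefore assume that each of the first $r_0-1$ loops creates a $(1,1)$ cluster with lifetime above $K$.

Contract the maximal such clusters. The result is irreducible and has one photon, of momentum $k$, which joins its first and last vertices. All its labels equal $\log|k|+O(1)$.

It thus suffices to keep the graphs of this form with $|k|>e^{s+K/2}$ and with all labels in the contracted vertices above $s_k=\log|k|+K/2$. Their sum factorizes. Put $\mathcal G=\int\mathcal G_{s'}ds'$. For the four quantities in question we may replace $\Sigma_s$ and $\Gamma_s^m-\gamma_m$ by
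$$\varepsilon\int\frac{dk}{|k|}\,\Pi_{ij}\,\Gamma^i_{s_k}\,\mathcal G\,\Gamma^j_{s_k}\qquad\text{and}\qquad\varepsilon\int\frac{dk}{|k|}\,\Pi_{ij}\,\Gamma^i_{s_k}\,\mathcal G\,\Gamma^m_{s_k}\,\mathcal G\,\Gamma^j_{s_k},\tag{5.2}$$
where $e^{s+K/2}<|k|\le\Lambda$.

*Step 2: the one-loop integrals.* The lines in (5.2) have momentum $q=-k+o(|k|)$ and frequency $O(|k|)$. At these arguments $\Sigma^{uu}=O(|k|)$ and $G^{ww}=O(|k|^{-1})$. In the $uu$ and off-diagonal entries of (3.3), terms containing one of these two factors are smaller by $O(|k|^{-1})$. Moreover $\int(m+1)\vartheta^m\chi\,ds'=1$.

Write $\mathsf a,\mathsf b$ for the values at $\tau_{\log|k|}$. The induction hypothesis gives
$$\mathcal G^{uu}=\frac{\mathsf a}{\mathsf b^2q^2}+o(|k|^{-2}),\qquad\mathcal G^{uw},\ \mathcal G^{wu}=\frac{\sigma\cdot q}{\mathsf b\,q^2}+o(|k|^{-1}),\qquad\mathcal G^{ww}=O(|k|^{-1}).$$
The off-diagonal formula may be differentiated once, with error $o(|k|^{-2})$.

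By (5.1), only the off-diagonal entries of $\Gamma^1,\Gamma^2,\Gamma^3$ and the $uu$ entry of $\Gamma^0$ contribute. Derivatives of the vertices are negligible. We now use
$$\Pi_{ij}\sigma_i\sigma_j=2,\qquad\Pi_{ij}\,\sigma_i(\sigma\cdot X)\sigma_j=-2(\hat k\cdot X)\,\sigma\cdot\hat k\quad(X\in\m R^3).$$
The table lists the resulting integrands with respect to $\varepsilon\,dk/|k|^3$, up to $o(1)$.

| Quantity | Integrand | Angular integral |
|---|---|---|
| $\Sigma^{ww}$ and $(\Gamma^0)^{uu}-1$ | $2\mathsf a$ | $8\pi\mathsf a$ |
| $-\partial_{p_m}\Sigma^{uw}$ and $(\Gamma^m)^{uw}-\sigma_m$ | $-2\mathsf b\,\hat k_m\,\sigma\cdot\hat k$ | $-\frac{8\pi}3\mathsf b\,\sigma_m$ |

The radial integration gives $8\pi\int_0^{\tau_s}\mathsf a=\mathsf a(\tau_s)-1$ and $-\frac{8\pi}3\int_0^{\tau_s}\mathsf b=\mathsf b(\tau_s)-1$. The $wu$ entries are identical. This closes the induction. ∎

We now return to $(\mathrm A_\Lambda)$, and write $\mathsf a=\mathsf a(\tau)$, $\mathsf b=\mathsf b(\tau)$ and
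$$h_A=(\mathsf b/\mathsf a)^2\big(\sigma\cdot(p-A)\big)^2,\qquad(\mathsf b/\mathsf a)^2=e^{-64\pi\tau/3}.$$

**Proposition 5.2** (Convergence of $\Phi_{A,\lambda}$). *Let $\delta$ and $\tau_0$ be small enough, and let $\tau\le\tau_0$. There are isometries $\Theta_\varepsilon$ satisfying Theorem 2.1(i) such that, for all $A\in\mathfrak B$ and $f\in L^2$,*
$$\mathsf a^{1/2}\,\Phi_{A,\lambda}f-J_\varepsilon(h_A+\lambda)^{-1}f\longrightarrow0 .\tag{5.3}$$
*This convergence, and that of the first derivatives in $(A,f)$, is uniform on compact subsets of $\mathfrak B\times L^2$.*

*Proof.* By Proposition 4.3 we may take $\hat f$ compactly supported and pass to the limit degree by degree. Graphs with a soft photon are then $O(\varepsilon)$.

Cut the other complete graphs at their uncovered lines. This writes their sum in terms of the propagator $(G^{-1}-\Sigma_0)^{-1}$ and of irreducible parts with $l\ge1$ external vertices, all at bounded base momenta. By Lemma 4.1(b), the parts with $l\ge2$ are $O(1/L)$. By (5.1) and Proposition 5.1,
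$$\Gamma_0^i\to\mathsf b\gamma_i\quad(i=1,2,3),\qquad\Gamma_0^0\to\mathsf a\gamma_0 .$$

We still need the limit of $\Sigma_0^{uu}$. Since $\partial_yG=-G\gamma_0G$, we have $\partial_y\Sigma_0=\gamma_0-\Gamma_0^0$. By evenness and the density bound with $d=2$, we have $\Sigma_0^{uu}(p,1)-\Sigma_0^{uu}(0,1)=O(1/L)$. With (3.2), this gives $\Sigma_0^{uu}(p,\lambda)\to(1-\mathsf a)\lambda$.

The limiting graphs are therefore those of the inverse of
$$\begin{pmatrix}\mathsf a\lambda&\mathsf b\,\sigma\cdot(p-A)\\ \mathsf b\,\sigma\cdot(p-A)&-\mathsf a\end{pmatrix},$$
and the scalar product becomes the vertex $\mathsf a\gamma_0$. The $uu$ entry of this inverse is $\mathsf a^{-1}(h_A+\lambda)^{-1}$. With $(A,\tau)$ replaced by $(\xi A,\xi^2\tau)$, it is analytic for $|\xi|\le2$ when $\delta$ and $\tau_0$ are small. So its expansion converges at $\xi=1$.

Put $\tilde\Theta=\sum_{n\le N}\Theta_n$, $\tilde J=\sum_{n\le N}J_n$ and $g=(h_A+\lambda)^{-1}f$. We have shown that
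$$\|\Phi_{A,\lambda}f\|^2\to\mathsf a^{-1}\|g\|^2,\qquad\tilde J^*\Phi_{A,\lambda}f\to\mathsf a^{-1}g,\qquad\tilde\Theta^*\tilde\Theta\to\mathsf a^{-1},$$
and that the vacuum component of $\tilde\Theta$ tends to $\mathsf a^{-1}$. Define
$$\Theta_\varepsilon=\tilde\Theta\,(\tilde\Theta^*\tilde\Theta)^{-1/2}.$$
Its vacuum component tends to $\mathsf a^{-1/2}=e^{-4\pi\tau}$. Its expected photon number is bounded, because $\Theta_n$ has at most $n$ photons. Expanding the squared norm proves (5.3).

Finally, the left side of (5.3) is holomorphic in $(A,f)$ and bounded by $C\|f\|$. The last claim follows from Cauchy's estimates. ∎

## 6. The Pauli–Fierz Dynamics: Proof of Theorem 2.1

*Rescaling.* Dilate the electron and photon variables by a factor $S\ge1$. This turns $\mathbb H_\varepsilon$ into $S^2$ times a Hamiltonian of the same form, with parameters $\Lambda/S$, $\kappa/S$ and $S^{-2}U(\cdot/S)$. It replaces $A_z$ by $S^{-1}A_z(\cdot/S)$, and it does not change $\tau$. Taking $S=S(R_0)$ large, we may assume that $A_{z(t)}\in\mathfrak B$ for all $t$.

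Put $A(t)=A_{z(\kappa_\varepsilon t)}$ and $W(t)=W_\varepsilon(z(\kappa_\varepsilon t))$. Since $i\partial_tW=[\kappa_\varepsilon H_f,W]$, we have
$$(i\partial_t-\mathbb H_\varepsilon)\,W(t)=W(t)\,(i\partial_t-K_{A(t)}-U).\tag{6.1}$$

*An approximate solution.* By density we may take $\psi\in H^2$. Then $\mathcal U_\tau(t)\psi$ is continuous in $H^2$ and $C^1$ in $L^2$. For $\varrho>0$ define
$$\varphi(t)=\mathbb 1_{|p|\le\varrho}\,\mathcal U_\tau(t)\psi,\qquad g(t)=(h_{A(t)}+1)(h_{A(t)}+2)\varphi(t),$$
$$\Xi(t)=\mathsf a^{1/2}\big(\Phi_{A(t),1}-\Phi_{A(t),2}\big)g(t).$$
The function $\hat g(t)$ is supported in $\{|p|\le\varrho+4\}$. For bounded $t$, the pair $(A(t),g(t))$ and its time derivative stay in compact sets independent of $\varepsilon$.

Below, $o(1)$ refers to $\varepsilon\to0$ at fixed $\varrho$, uniformly for bounded $t$. Proposition 5.2 and the resolvent identity give
$$\Xi=J_\varepsilon\varphi+o(1),\qquad\partial_t\Xi=J_\varepsilon\partial_t\varphi+o(1).\tag{6.2}$$
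When (4.6) is applied to $\Xi$, the two terms $g\otimes\Omega$ cancel. Hence
$$(K_{A(t)}-E_\varepsilon)\Xi=\mathsf a^{1/2}\big(2\Phi_{A(t),2}-\Phi_{A(t),1}\big)g+o(1)=J_\varepsilon h_{A(t)}\varphi+o(1).\tag{6.3}$$

*The potential.* Let $\mathbf P=p+P_f$ be the total momentum. Conjugation with $e^{ix\cdot P_f}$ turns $\mathbf P$ into $p$ and leaves $U$ unchanged. So $U\langle\mathbf P\rangle^{-2}$ is bounded, by Sobolev's inequality.

The vector $\Phi_ng$ has total momentum at most $\varrho+4+n$. By Proposition 4.3, $\langle\mathbf P\rangle^3\Xi$ is therefore bounded uniformly in $\varepsilon$, and so is $\langle\mathbf P\rangle^3J_\varepsilon\varphi$. Interpolating with (6.2), and using $UJ_\varepsilon=J_\varepsilon U$, we get
$$U\Xi=J_\varepsilon U\varphi+o(1).\tag{6.4}$$

*Conclusion.* The vector $W(t)\Xi(t)$ is $C^1$ in $t$ and lies in the domain of $\mathbb H_\varepsilon$. Duhamel's formula and (6.1)–(6.4) show that the $\limsup$ of the norm in (ii), uniformly for $|t|\le T$, is at most
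$$2\sup_{|t|\le T}\|\mathcal U_\tau(t)\psi-\varphi(t)\|+\int_{-T}^T\|(i\partial_t-H_\tau(t))\varphi(t)\|\,dt .$$
This tends to $0$ as $\varrho\to\infty$, which proves (ii). Statement (i) and the bound on $E_\varepsilon$ were proved in Propositions 5.2 and 4.3. ∎

*Proof of Corollary 2.2.* By (i), $\langle J_\varepsilon\phi,\psi\otimes\Omega\rangle\to e^{-4\pi\tau}\langle\phi,\psi\rangle$. For $\tau=0$ this gives $J_\varepsilon\psi-\psi\otimes\Omega\to0$, and the first claim follows.

Now let $\tau>0$, $z=0$ and $U=0$. The evolution preserves the scalar product of $J_\varepsilon\psi$ and $\psi\otimes\Omega$. Suppose the product approximation held at time $t$, up to any phase. Then (ii) would give
$$|\langle\mathcal U_\tau(t)\psi,\mathcal U_0(t)\psi\rangle|=\|\psi\|^2 .$$
This is impossible, because $\exp\big(it(1-e^{-64\pi\tau/3})p^2\big)$ has no eigenvectors for $t\ne0$. ∎

## Appendix A. Summation over Graphs and Scales

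Add the lines of a labelled graph in order of decreasing label. Each line $e$ creates a cluster $c_e$, either by closing a loop or by joining two clusters. The *lifetime* of $c_e$ is $d_e=s_e-s_{e'}$, where $e'$ is the next line touching $c_e$. If there is no such line, we set $s_{e'}=0$. The family $(c_e)$ is the *history* of the labelled graph.

**Lemma A.1.** *Let $v\le5N$, and consider labellings such that no proper cluster has type $(1,0)$, photon labels are at most $L+1$, and exchange clusters have lifetime at most $C$. Then the expression (4.3), summed over graphs and integrated over these labellings, obeys the bounds (a) and (b) of Lemma 4.1.*

*Proof.* For a fixed history, the change of variables from labels to lifetimes has Jacobian $1$. Isolated vertices have $\nu=2$, so the exponential in (4.3) equals $\prod_e\exp\big((2-\nu(c_e))d_e\big)$. Integration over $d_e$ gives a weight $\omega(c_e)$, of one of three kinds.

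- If $\nu\ge3$, then $\nu\omega\le\nu/(\nu-2)\le3$.
- If $\nu=2$ and $e$ closes a loop, the cluster contains a photon. Hence $\omega\le L+1$.
- If $\nu=2$ and $e$ joins two clusters, then $\omega\le C$. Indeed, joining by an electron line gives $\nu=\nu_1+\nu_2-1\ge3$. Joining by a photon gives $\nu=\nu_1+\nu_2-2$, so $c_e$ is an exchange cluster.

Define $Y(v,h)$ as $1/v!$ times the sum of $\nu(c)\prod_e\omega(c_e)$ over all clusters $c$ with $v$ numbered vertices and $h$ loops, and over their histories. Here a cluster is an unordered collection of chains together with its photons. We have $Y(1,0)=2$.

A loop can be added to a cluster of size $\nu'$ in at most $\nu'^2$ ways, and $\nu'\le2v\le10N$. If the new cluster has $\nu=2$, then $\nu'\le4$. In both cases $\nu'^2\,\nu\omega\le CN\nu'$. Two clusters can be joined in at most $2\nu_1\nu_2$ ways, and then $\nu\omega\le C$. Removing the last line therefore gives
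$$Y(v,h)\le CN\,Y(v,h-1)+C\sum_{\substack{v_1+v_2=v\\h_1+h_2=h}}Y(v_1,h_1)\,Y(v_2,h_2).$$
So the numbers $N^{-h}Y(v,h)$ are dominated by the Taylor coefficients of the solution of $F=2x+Cx'F+CF^2$ that vanishes at the origin. This solution is analytic near the origin, and hence
$$Y(v,h)\le C^{v+h}N^h .$$

A row with $r$ photons has $r$ loops, and it can be numbered in $v!$ distinct ways. This proves (a).

In an irreducible graph, the lowest line closes a loop in a cluster with $r-1$ loops and $\nu'\le l+3$. The whole graph has $\nu=l+1$ and lifetime $s$. The sum at fixed $s$ is thus at most
$$C^v(l+3)^2\,Y(v,r-1)\,e^{(1-l)s},$$
which proves (b). ∎
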